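\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bd}{\mathbb{B}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak containment via Hahn--Banach]{Exactness, weak containment, and the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss, Echterhoff and Willett showed that an action of an exact discrete group on a $C^*$-algebra is commutant amenable precisely when the maximal crossed product equals the reduced one, or equivalently the injective one. We give a short proof that starts from the definition of exactness and whose only tools are the Hahn--Banach theorem and the GNS construction. In particular, it assumes neither Ozawa's characterization of exact groups nor any extension theorem for completely positive maps. The same lemmas give a proof without estimates that only exact groups act commutant amenably on nonzero unital $C^*$-algebras.
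\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the theorem of Buss, Echterhoff and Willett that answers the motivating question of \cite{BEW} for exact groups. If an exact discrete group $G$ acts on a $C^*$-algebra $A$, then each of the equalities $A\rtimes_{\max}G=A\rtimes_rG$ and $A\rtimes_{\max}G=A\rtimes_{\inj}G$ is equivalent to commutant amenability of the action \cite[Theorem 4.17]{BEW}. We give a simpler proof, in the same generality. The original one draws on:
\begin{itemize}
\item Ozawa's theorem \cite{Oz}, following Guentner and Kaminker \cite{GK}, that an exact group acts amenably on $\ell^\infty(G)$, which is deduced in \cite{Oz} from Kirchberg's theorem that exact $C^*$-algebras are nuclearly embeddable;
\item Arveson's extension theorem, multiplicative domains, and the extension of completely positive maps to multiplier algebras, combined in an equivariant version of Lance's tensor product trick;
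\item Anantharaman-Delaroche's realization of finitely supported positive type functions as coefficients of a regular Hilbert module \cite{AD87}.
\end{itemize}
The later treatments known to us, for locally compact groups \cite{BEW2} and for groupoids \cite{AD,Kr}, also take amenability at infinity as an input. We assume none of the three items. The first matters most: the case $A=\ell^\infty(G)$ of the theorem gives back Ozawa's result (see \cite[Example 4.5, Lemma 4.7 and Theorem 5.3]{BEW}), so quoting that result would conceal the hardest step.

Section \ref{sec:prelim} fixes the definitions. In Section \ref{sec:exact} we carry out that step with scalar matrices. Exactness shows that a band matrix with bounded entries and positive local blocks is almost positive. If the positive type functions we want did not exist, a separating functional, divided on both sides by the square roots of its absolute row sums, would be a matrix violating this. We have not found this rescaling argument in the literature. The closest work is that of Sako \cite{Sa}, who derives property A from the operator norm localization property of \cite{CTWY} using completely bounded maps, and of Roe and Willett \cite{RW}, who derive it from exactness by way of ghost operators; see also \cite{Ni}. Convex duality is applied to property A in a different way in \cite{BN}.

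In Section \ref{sec:wc} we prove the main theorem (Theorem \ref{thm:main}). One direction adapts the classical argument for groups, due to Godement and Hulanicki, that finitely supported positive functionals are continuous for the reduced norm. For the other we keep the idea from \cite[Lemma 4.12]{BEW} of tensoring with $\ell^\infty(G)$, but we extend states in place of completely positive maps.

Section \ref{sec:unital} is not needed for the main theorem. It applies the same two arguments to the companion result \cite[Theorem 6.1]{BEW} on commutant amenable actions on unital algebras.

\section{Notation and definitions}\label{sec:prelim}

The group $G$ is discrete, and a \emph{$G$-algebra} is a $C^*$-algebra with an action $\alpha$ of $G$. Nothing is assumed countable or separable. We write $\widetilde A$ for the unitization of $A$, and $\otimes$ for the spatial tensor product, which carries the diagonal action. The action on $\ell^\infty(G)$ is $(\gamma_gf)(x)=f(g^{-1}x)$. Inner products are linear in the second variable.

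In a \emph{covariant pair} $(\pi,u)$ the representation $\pi$ is always nondegenerate, and the commutant $\pi(A)'$ carries the action $\Ad u$. The integrated form is $(\pi\rtimes u)(f)=\sum_g\pi(f(g))u_g$ for $f\in C_c(G,A)$, and $\|f\|_{\max}$ is the supremum of the norms of these operators. The \emph{injective crossed product} $A\rtimes_{\inj}G$ of \cite[Definition 4.1]{BEW} is the completion of $C_c(G,A)$ for
$$
\|f\|_{\inj}:=\inf\{\|\iota\circ f\|_{\max}\mid \iota\colon A\to B\text{ an embedding of $G$-algebras}\}.
$$
Embeddings preserve the reduced norm, so for all $f\in C_c(G,A)$ and $g\in G$,
\begin{equation}\label{eq:norms}
\|f(g)\|\le\|f\|_r\le\|f\|_{\inj}\le\|f\|_{\max}.
\end{equation}

A function $\theta$ from $G$ to a $G$-algebra is of \emph{positive type} if the matrix $\big(\alpha_g(\theta(g^{-1}h))\big)_{g,h\in F}$ is positive for every finite $F\subseteq G$.

\begin{definition}[{compare \cite[Definition 4.13]{BEW}}]
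Let $G$ act on a von Neumann algebra $M$. An \emph{approximating net} in $M$ is a net of finitely supported positive type functions $\theta_i\colon G\to M$ such that $\theta_i(e)\le1$, and $\theta_i(g)\to1$ ultraweakly for each $g\in G$. A covariant pair $(\pi,u)$ for $A$ is \emph{commutant amenable} if there is an approximating net in $\pi(A)'$. We call $A$ \emph{commutant amenable} if all its covariant pairs are.
\end{definition}

Finally, $G$ is \emph{exact} if for every $G$-algebra $B$ and every invariant ideal $J$, the kernel of $B\rtimes_rG\to(B/J)\rtimes_rG$ is $J\rtimes_rG$ \cite{KW}. As a hypothesis we only use this for trivial actions, where it says that
\begin{equation}\label{eq:exact}
\ker\big(B\otimes C^*_r(G)\to(B/J)\otimes C_r^*(G)\big)=J\otimes C^*_r(G).
\end{equation}
The reader may therefore equally well take exactness of $C^*_r(G)$ as the definition.

\section{Exactness and positive type functions}\label{sec:exact}

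For $F\subseteq G$, let $\Delta_F:=\{(x,y)\in G\times G\mid xy^{-1}\in F\}$, and let $P_F$ be the projection of $\ell^2(G)$ onto $\ell^2(F)$. We write $\lambda$ for the left regular representation, and $T_-$ for the negative part of a self-adjoint element $T$.

The next lemma is a one-sided form of operator norm localization. Its proof uses two familiar devices: Fell's absorption trick, and testing exactness on a product modulo its null families, as in work of Kirchberg and Pisier (see \cite{Pi}).

\begin{lemma}\label{lem:local}
Let $G$ be exact, let $F=F^{-1}\subseteq G$ be finite, and let $\epsilon>0$. Then there is a finite $S\subseteq G$ with the following property. If $t\colon G\times G\to[-1,1]$ is a symmetric matrix supported in $\Delta_F$, and $P_{Sz}\,t\,P_{Sz}\ge0$ for all $z\in G$, then $t\ge-\epsilon$ as an operator on $\ell^2(G)$.
\end{lemma}

\begin{proof}
Suppose that each finite $S$ admits a counterexample $t_S$. Write $t_S=\sum_{g\in F}b_{S,g}$, where $b_{S,g}$ is the contraction $\delta_y\mapsto t_S(gy,y)\delta_{gy}$. As $b_{S,g}^*=b_{S,g^{-1}}$, the operator
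$$
T_S:=\sum_{g\in F}b_{S,g}\otimes\lambda_g
$$
is self-adjoint. The space $\ell^2(G)\otimes\ell^2(G)$ is the orthogonal sum of the ranges of the isometries $V_z\colon\delta_y\mapsto\delta_y\otimes\delta_{yz^{-1}}$, $z\in G$, and these satisfy $T_SV_z=V_zt_S$ and $(1\otimes P_S)V_z=V_zP_{Sz}$. Hence
\begin{equation}\label{eq:TS}
(1\otimes P_S)T_S(1\otimes P_S)\ge0\qquad\text{and}\qquad\|(T_S)_-\|>\epsilon.
\end{equation}

Direct the finite sets $S$ by inclusion. Let $B:=\prod_S\Bd(\ell^2(G))$, let $J$ be the ideal of families tending to zero in norm, and put
$$
T:=\sum_{g\in F}(b_{S,g})_S\otimes\lambda_g\in B\otimes C^*_r(G).
$$
For finite $R\subseteq G$, the compression $(1\otimes P_R)T(1\otimes P_R)$ is a finite matrix over $B$. By \eqref{eq:TS} it is positive in every coordinate $S\supseteq R$, so it is positive modulo $J$. As $R$ is arbitrary, the image of $T$ in the spatial tensor product $(B/J)\otimes C^*_r(G)$ is positive. Thus $T_-\in J\otimes C_r^*(G)$ by \eqref{eq:exact}, and so its coordinates $(T_S)_-$ tend to zero in norm. This contradicts \eqref{eq:TS}.
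\end{proof}

Duality turns the lemma into the conclusion of Ozawa's theorem.

\begin{proposition}\label{prop:ozawa}
If $G$ is exact, there is a net of finitely supported positive type functions $\theta_i\colon G\to\ell^\infty(G)$ such that $\theta_i(e)\le 1$, and $\|\theta_i(g)-1\|\to0$ for each $g\in G$.
\end{proposition}

\begin{proof}
Fix a finite set $F=F^{-1}$ containing $e$, fix $\epsilon>0$, and take $S$ from Lemma \ref{lem:local}. Let $\mathcal P$ be the convex cone of symmetric positive semidefinite kernels $k\colon G\times G\to\R$ supported in $\Delta_{SS^{-1}}$. We claim that some $k\in\mathcal P$ satisfies $|k-1|\le\epsilon$ on $\Delta_F$.

The restriction of $\mathcal P$ to $\Delta_F$ is closed in the product topology of $\R^{\Delta_F}$. Indeed, if a net in $\mathcal P$ converges on $\Delta_F$, which contains the diagonal, then each entry is eventually bounded because $k(x,y)^2\le k(x,x)k(y,y)$. A universal subnet therefore converges pointwise to an element of $\mathcal P$.

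If the claim fails, the Hahn--Banach theorem strictly separates this closed cone from the compact cube $[1-\epsilon,1+\epsilon]^{\Delta_F}$. That is, there is a real matrix $c$, with finite support contained in $\Delta_F$, such that
\begin{equation}\label{eq:sep}
\sum_{x,y}c(x,y)+\epsilon\sum_{x,y}|c(x,y)|<0\le\sum_{x,y}c(x,y)k(x,y)\qquad\text{for all }k\in\mathcal P.
\end{equation}
Averaging $c$ with its transpose preserves \eqref{eq:sep}, so we may assume that $c$ is symmetric. Put
$$
d(x):=\Big(\sum_y|c(x,y)|\Big)^{1/2},\qquad t(x,y):=\frac{c(x,y)}{d(x)d(y)},
$$
with $0/0:=0$. Then $t$ is symmetric and supported in $\Delta_F$. Its entries lie in $[-1,1]$, since $|c(x,y)|$ is at most both $d(x)^2$ and $d(y)^2$. If $v$ is a real vector supported in $Sz$, then the kernel $k(x,y)=d(x)v(x)\,d(y)v(y)$ belongs to $\mathcal P$, so $\langle v,tv\rangle\ge0$ by \eqref{eq:sep}. Lemma \ref{lem:local} now gives $t\ge-\epsilon$. Testing this on the vector $d$ yields
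$$
\sum_{x,y}c(x,y)=\langle d,td\rangle\ge-\epsilon\|d\|_2^2=-\epsilon\sum_{x,y}|c(x,y)|,
$$
which contradicts \eqref{eq:sep}. This proves the claim.

With $k$ as in the claim, define $\theta(g)(x):=k(x,g^{-1}x)/(1+\epsilon)$. Then $\theta$ is supported in $SS^{-1}$, we have $\|\theta(g)\|\le1$ for all $g$, and $\|\theta(g)-1\|\le2\epsilon$ for $g\in F$. It is of positive type because
$$
\gamma_g(\theta(g^{-1}h))(x)=k(g^{-1}x,h^{-1}x)/(1+\epsilon).
$$
These functions, indexed by the pairs $(F,\epsilon)$, form the required net.
\end{proof}

\section{Weak containment}\label{sec:wc}

The first two results of this section hold for every discrete group.

\begin{proposition}\label{prop:reduced}
If $(\pi,u)$ is a commutant amenable covariant pair for a $G$-algebra $A$, then $\|(\pi\rtimes u)(f)\|\le\|f\|_r$ for all $f\in C_c(G,A)$.
\end{proposition}

\begin{proof}
Let $(\theta_i)$ be an approximating net in $\pi(A)'$ and let $\xi$ be a unit vector. Define functionals on $C_c(G,A)$ by
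$$
\omega_i(f):=\sum_g\langle\xi,\pi(f(g))\theta_i(g)u_g\xi\rangle.
$$
Writing $\eta_g:=\pi(f(g))u_g\xi$ and using that $\theta_i$ takes values in $\pi(A)'$, we get
\begin{equation}\label{eq:pos}
\omega_i(f^*f)=\sum_{g,h}\big\langle\eta_g,\,u_g\theta_i(g^{-1}h)u_g^*\,\eta_h\big\rangle\ge0.
\end{equation}
As $\theta_i$ is finitely supported and $\|f(g)\|\le\|f\|_r$, the functional $\omega_i$ is bounded for the reduced norm, so it extends to a positive functional on $A\rtimes_rG$. An approximate unit of $A$ is also one of $A\rtimes_rG$, and evaluating on it gives $\|\omega_i\|=\langle\xi,\theta_i(e)\xi\rangle\le1$. Passing to the limit in \eqref{eq:pos}, we conclude that
\[
\|(\pi\rtimes u)(f)\xi\|^2=\sum_{g,h}\langle\eta_g,\eta_h\rangle=\lim_i\omega_i(f^*f)\le\|f\|_r^2.\qedhere
\]
\end{proof}

For the converse, we move an approximating net from an auxiliary algebra into the commutant.

\begin{lemma}\label{lem:transfer}
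Suppose that there is a nonzero unital $G$-algebra $C$ with an approximating net in $C^{**}$. Let $(\pi,u)$ be a covariant pair on $H$ for any $G$-algebra $A$, and suppose that $\|(\pi\rtimes u)(f)\|\le\|f\|_{\inj}$ for all $f\in C_c(G,A)$. Then $(\pi,u)$ is commutant amenable.
\end{lemma}

\begin{proof}
View $A$ and $C$ as commuting $G$-subalgebras of $\widetilde A\otimes C$, and let $D:=(\widetilde A\otimes C)\rtimes_{\max}G$. By the definition of $\|\cdot\|_{\inj}$, the map $\pi\rtimes u$ extends to a representation of the closure of $C_c(G,A)$ in $D$. Split it into cyclic summands, extend the corresponding states to $D$, and take the direct sum of their GNS representations (this is the construction of \cite[2.10.2]{Di}). The result is a unital representation $\rho\rtimes v$ of $D$ on a Hilbert space $K\supseteq H$ such that
$$
\rho(a)v_g\xi=\pi(a)u_g\xi\qquad(a\in A,\ g\in G,\ \xi\in H).
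$$
In particular $\rho(a)|_H=\pi(a)$. Also $v_g\pi(a)\xi=\rho(\alpha_g(a))v_g\xi=u_g\pi(a)\xi$, so $v_g|_H=u_g$ by nondegeneracy. Thus the projection $P$ onto $H$ commutes with $\rho(A)$ and with $v$.

Let $\sigma\colon C^{**}\to\rho(A)'$ be the normal extension of $\rho|_C$; it is unital and covariant for $v$. The map $x\mapsto P\sigma(x)|_H$ is then equivariant and takes values in $\pi(A)'$. It is normal and unital, and it preserves positivity of matrices. It therefore sends an approximating net in $C^{**}$ to one in $\pi(A)'$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 4.17]{BEW}}]\label{thm:main}
For an exact discrete group $G$ and any $G$-algebra $A$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $A$ is commutant amenable;
\item $A\rtimes_{\max}G=A\rtimes_rG$;
\item $A\rtimes_{\max}G=A\rtimes_{\inj}G$.
\end{enumerate}
\end{theorem}

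\begin{proof}
Proposition \ref{prop:reduced} gives (i)$\Rightarrow$(ii), and \eqref{eq:norms} gives (ii)$\Rightarrow$(iii). Under (iii), every covariant pair satisfies the norm inequality in Lemma \ref{lem:transfer}. By Proposition \ref{prop:ozawa} that lemma applies with $C=\ell^\infty(G)$, and (i) follows.
\end{proof}

\begin{remark}
Exactness entered only through \eqref{eq:exact}, for the one ideal in the proof of Lemma \ref{lem:local}. It cannot be omitted. The algebra $\ell^\infty(G)$ always satisfies (iii) by \cite[Example 4.5 and Lemma 4.7]{BEW}, whereas (i) for this algebra forces exactness by Theorem \ref{thm:unital} below. For countable $G$ so does (ii), by the recent results of \cite{DT,FLZ}.
\end{remark}

\section{Which groups act commutant amenably on unital algebras?}\label{sec:unital}

The answer is the exact ones, by the remark above and the following theorem.

\begin{theorem}[{\cite[Theorem 6.1]{BEW}}]\label{thm:unital}
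Let $G$ be any discrete group, and let $A$ be a nonzero unital commutant amenable $G$-algebra.
\begin{enumerate}[(i)]
\item If $A$ is nuclear, so is the inclusion $A\rtimes_rG\to(A\otimes A^{\op})\rtimes_rG$ coming from $a\mapsto a\otimes1$.
\item If $A$ is exact, so is $A\rtimes_rG$.
\item The group $G$ is exact.
\end{enumerate}
\end{theorem}

The proof in \cite{BEW} converts an approximating net in $(A^{\op})^{**}$ into a norm convergent one in $A^{\op}$, and then constructs factorizations through matrices over $A$. The proof of (iii) for amenable actions in \cite[Section 3]{OS} also passes to norm approximations. Section \ref{sec:wc} makes both steps unnecessary. We quote two classical facts; the use of the first in this subject is due to Matsumura \cite{Ma}.
\begin{enumerate}[(a)]
\item Every $G$-algebra $A$ has a covariant pair $(\pi,u)$ for which $\pi(A)'$ is equivariantly isomorphic to $(A^{\op})^{**}$. This is Haagerup's standard form of $A^{**}$, with its canonical unitary implementation of automorphisms \cite{Ha}.
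\item A unital $*$-homomorphism $\phi\colon B_1\to B_2$ is nuclear if, for every $C^*$-algebra $D$, the map $\phi\otimes\id\colon B_1\otimes_{\max}D\to B_2\otimes_{\max}D$ factors through $B_1\otimes D$ \cite[Corollary 3.8.8]{BO}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:unital}]
By (a), there is an approximating net in $(A^{\op})^{**}$.

We start with (iii). Let $J$ be an invariant ideal in a $G$-algebra $B$. Choose a covariant pair $(\pi,u)$ for $B$ that integrates to a representation of $B\rtimes_rG$ with kernel $J\rtimes_rG$. By \eqref{eq:norms} and Lemma \ref{lem:transfer} with $C=A^{\op}$, this pair is commutant amenable. As $\pi(J)=0$, it descends to a pair for $B/J$, which has the same commutant. By Proposition \ref{prop:reduced}, $\pi\rtimes u$ therefore factors through $(B/J)\rtimes_rG$. Hence the kernel of $B\rtimes_rG\to(B/J)\rtimes_rG$ is $J\rtimes_rG$.

For (ii) and (i), let $D$ be a $C^*$-algebra with the trivial action. There is a natural identification
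\begin{equation}\label{eq:tensor}
(A\rtimes_rG)\otimes D=(A\otimes D)\rtimes_rG.
\end{equation}
If $A$ is exact, then by (iii) the right hand side is a composite of two exact functors applied to $D$. This proves (ii).

Now let $A$ be nuclear, and represent $((A\otimes A^{\op})\rtimes_rG)\otimes_{\max}D$ faithfully and nondegenerately. This gives mutually commuting representations of $A$, $A^{\op}$ and $D$, all covariant for one unitary representation $u$. By nuclearity, those of $A$ and $D$ combine to a representation $\pi$ of $A\otimes D$. That of $A^{\op}$ extends to a normal unital equivariant $*$-homomorphism $(A^{\op})^{**}\to\pi(A\otimes D)'$, so $(\pi,u)$ is commutant amenable. By Proposition \ref{prop:reduced} it integrates to a representation of the algebra in \eqref{eq:tensor}. This is the factorization required in (b), and (i) follows.
\end{proof}

\begin{remark}
If $A$ is commutative, the commutant in (a) is $A^{**}$, and an approximating net in $A^{**}$ is what defines an amenable action. Theorem \ref{thm:main} thus shows that an action of an exact group on a commutative $C^*$-algebra is amenable whenever it has weak containment. This is Matsumura's theorem \cite{Ma}, in the form without a unit given in \cite[Theorem 5.2]{BEW}; the deduction from (a) is the one used there.
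\end{remark}

\end{document}
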